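\documentclass[11pt]{article}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\p}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{{\mathcal I}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\s}{{\mathfrak s}}
\newcommand{\ot}{{(0,t]}}
\newcommand{\tn}{{(t,n]}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\title{A Short Proof of the Size and Power of QF-CUSUM for\\ High-dimensional Linear Models with Temporal Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Zhao, Luo, Liu and Wang on QF-CUSUM, a change-point test for sparse linear models with mixing, sub-Weibull data. The theorem states that the test statistic converges to a standardized Brownian bridge under the null hypothesis, and that the test detects changes whose squared size exceeds $\s\log p/n$ by a diverging factor. The optimality condition of the Lasso bounds the bias correction in the statistic directly, so the correction never has to be expanded. Both assertions then follow from one inequality, which holds on one entrywise concentration event. The original proof of the power assertion relies on two conditions missing from its statement, one on the sizes of the changes and one on their locations. We show that the assertion is false if either is deleted, and we replace the second by the weakest possible condition on the locations.
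\end{abstract}

\section{Introduction}

A regression model fitted to a long time series is useful only if its coefficients are stable. When the dimension is fixed, stability can be checked with the tests of \citet{Andrews1993} and \citet{Bai1998}. In high dimensions, much of the literature concerns the location of the changes; see \citet{Lee2016}, \citet{Leonardi2016} and \citet{Xu2024}.

For the testing problem, \citet{Zhao2022}, henceforth ZLLW, introduced QF-CUSUM. It compares Lasso fits on the two sides of each candidate change-point through a quadratic form, which is bias-corrected and randomized in the manner of \citet{Cai2020}. Their Theorem~1 gives its null limit and its power in the $\beta$-mixing, sub-Weibull framework of \citet{Wong2020}. Later procedures include the tests of \citet{Liu2024} and \citet{Liu2026} and the covariance scans of \citet{Cho2024} and \citet{Cho2025}. These works study other statistics, and we know of no earlier simplification of the proof of ZLLW.

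That proof expands the quadratic form and its corrections term by term (Lemmas~2--4, Theorem~10 and Propositions~1--2 of ZLLW). The expansion is carried out for independent data and then transferred to mixing data. Along the way it uses restricted eigenvalue theorems, a covering argument over a sparse cone, a central limit theorem for mixing sequences, and imported results on the population CUSUM.

The present proof differs in three ways. First, there is no expansion. The bias correction is an inner product with the gradient of the squared loss at the Lasso solution, and every coordinate of this gradient is bounded by the penalty level, whatever the data. This crude bound already has the order needed at the detection boundary. Second, all uniform estimates come from a scalar Bernstein inequality and a union bound over the entries of one matrix. This inequality is the only result on dependent sequences that we cite, and ZLLW use it too. Third, the leading term under the null is exactly a time-changed Brownian motion, so no central limit theorem or tightness argument is required. No lemma of ZLLW is used.

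The tools themselves are standard. The Lasso argument, including the bound on the gradient, follows \citet{Bickel2009}, with the Lasso centered at the average coefficient as in \citet{Leonardi2016} and ZLLW. Deducing restricted eigenvalues from entrywise closeness is in \citet[Section~10.1]{Geer2009}. The time change of Gaussian sums is classical. Our contribution is to show that these suffice for QF-CUSUM.

Section~\ref{sec:test} states the theorem and the inequality behind it, and explains a necessary correction to the original power statement. Section~\ref{sec:conclusion} has closing comments. Appendix~\ref{app:main} contains the whole proof of the theorem. Appendix~\ref{app:examples}, which that proof does not use, contains the counterexamples.

\section{The Quadratic Form CUSUM Test}\label{sec:test}

We observe $(x_i,y_i)\in\mathbb R^p\times\mathbb R$ with
\begin{equation}\label{eq:model}
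y_i=x_i^\top\beta_i^*+\epsilon_i,\qquad i=1,\dots,n.
\end{equation}
The change-points $\eta_1<\dots<\eta_K$ are the indices $i$ at which $\beta^*_{i+1}\ne\beta^*_i$. The hypotheses are $H_0:K=0$ and $H_a:K\ge1$. Write
\[
\theta_k=\beta^*_{\eta_k+1}-\beta^*_{\eta_k},\qquad \kappa_k=\|\theta_k\|_2,\qquad \kappa=\max_k\kappa_k,
\]
with $\kappa=0$ under $H_0$. For an integer interval $\I\subseteq(0,n]$, let
\[
\beta_\I^*=\frac1{|\I|}\sum_{i\in\I}\beta_i^*,\qquad
\widehat\Sigma_\I=\frac1{|\I|}\sum_{i\in\I}x_ix_i^\top,\qquad
\widehat\beta_\I\in\argmin_{\beta\in\mathbb R^p}\ \frac1{|\I|}\sum_{i\in\I}(y_i-x_i^\top\beta)^2+\frac{\lambda}{\sqrt{|\I|}}\|\beta\|_1 .
\]
Any measurable choice of minimizer is allowed.

\subsection{A randomized quadratic form}

Draw $\xi_1,\dots,\xi_n$ i.i.d.\ from $N(0,\sigma_\xi^2)$, independently of the data. Put $\widehat\Delta_t=\widehat\beta_\ot-\widehat\beta_\tn$ and $\Delta_t^*=\beta^*_\ot-\beta^*_\tn$. The statistics of ZLLW are
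\begin{align*}
\mathcal S_n(t)={}&\frac12\widehat\Delta_t^\top\big(\widehat\Sigma_\ot+\widehat\Sigma_\tn\big)\widehat\Delta_t
+\frac1t\sum_{i\le t}(2\widehat\Delta_t^\top x_i+\xi_i)(y_i-x_i^\top\widehat\beta_\ot)\\
&-\frac1{n-t}\sum_{i>t}(2\widehat\Delta_t^\top x_i+\xi_i)(y_i-x_i^\top\widehat\beta_\tn),\\
\T_n(t)={}&\frac1{\sigma_\epsilon\sigma_\xi}\sqrt{\frac{t(n-t)}n}\,\mathcal S_n(t),
\end{align*}
where $\sigma_\epsilon^2$ is the noise variance. Fix $\zeta\in(0,1/2)$ and let $\W=\{\lfloor n\zeta\rfloor,\dots,\lfloor n(1-\zeta)\rfloor\}$. For a standard Brownian motion $B$, set
\[
\mathcal G(r)=\frac{B(r)-rB(1)}{\sqrt{r(1-r)}} .
\]
The test of level $\alpha\in(0,1)$ rejects when $\max_{t\in\W}\T_n(t)$ exceeds the upper $\alpha$-quantile $\mathcal G_\alpha(\zeta)$ of $\sup_{r\in[\zeta,1-\zeta]}\mathcal G(r)$.

\subsection{Dependent and heavy-tailed regression data}

Let $\|U\|_{\psi_\nu}=\sup_{d\ge1}d^{-1/\nu}(\E|U|^d)^{1/d}$. For a random vector, take the supremum of this norm over its projections on unit vectors. The dimension $p$, the sparsity $\s$ and the vectors $\beta_i^*$ may vary with $n$. The constants below do not.

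\begin{assumption}\label{as:model}
In model \eqref{eq:model}, $\{x_i\}$ and $\{\epsilon_i\}$ are strictly stationary, and the following hold.\\
{\bf a.} (Eigenvalue) The smallest eigenvalue of $\mathrm{Cov}(x_i)$ is at least $c_x>0$.\\
{\bf b.} (Noise) $\epsilon_i$ is independent of $x_i$, with mean zero and fixed variance $\sigma_\epsilon^2>0$.\\
{\bf c.} (Mixing) The $\beta$-mixing coefficient of $\{(x_i,\epsilon_i)\}$ at lag $l$ is at most $\exp(-c_\beta l^{\gamma_1})$, where $c_\beta,\gamma_1>0$.\\
{\bf d.} (Sub-Weibull) $\|x_i\|_{\psi_{\gamma_2}}\le K_X$ and $\|\epsilon_i\|_{\psi_{\gamma_2}}\le K_\epsilon$, where $\gamma_2\in(0,2]$.\\
{\bf e.} (Infill) $\eta_k=\lfloor n\eta_k^*\rfloor$ for fixed $K$ and fixed $0<\eta_1^*<\dots<\eta_K^*<1$.\\
{\bf f.} (Sparsity) Each $\beta_i^*$ has at most $\s\ge1$ nonzero entries.
\end{assumption}

\begin{assumption}\label{as:order}
With $\gamma=(1/\gamma_1+2/\gamma_2)^{-1}$ and some constant $a>0$,
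\[
p\ge n^a,\qquad \frac{\s\log p}{\sqrt n}\to0,\qquad \frac{(\log p)^{2/\gamma-1}}n\to0 .
\]
\end{assumption}

These follow from Assumptions~1 and~2 of ZLLW, their definition of $\s$, and their standing convention on $p$. In the last limit they require $(\s\log p)^{2/\gamma-1}/n\to0$, which is stronger. The next assumption concerns only the alternative.

\begin{assumption}\label{as:alt}
{\bf a.} (Sizes) $\kappa\le C_\kappa$ for some constant $C_\kappa$.\\
{\bf b.} (Locations) Each of $(0,\zeta]$ and $[1-\zeta,1)$ contains at most one $\eta_k^*$.
\end{assumption}

Neither part appears in the statement of Theorem~1 of ZLLW, but its proof uses both. Their Lemma~21 invokes $\kappa\le C_\kappa$. Their Lemma~23 takes $\zeta$ so small that every $\eta_k^*$ lies in $[\zeta,1-\zeta]$, which is more restrictive than part~{\bf b}.

\subsection{Size and power guarantees}

\begin{theorem}\label{thm:main}
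Fix $\zeta\in(0,1/2)$ and let Assumptions~\ref{as:model} and~\ref{as:order} hold. Take $\lambda=C_\lambda\sqrt{\log p}$ with $C_\lambda$ a large enough constant, and $\sigma_\xi=A_n\s\log p/\sqrt n$ with any sequence $A_n\to\infty$.

\noindent{\rm(i)} Under $H_0$,
\[
\T_n(\lfloor nr\rfloor)\Rightarrow\mathcal G(r)\ \text{ on }[\zeta,1-\zeta],\qquad
\max_{t\in\W}\T_n(t)\overset d\to\sup_{r\in[\zeta,1-\zeta]}\mathcal G(r).
\]
{\rm(ii)} Under $H_a$ and Assumption~\ref{as:alt}, if
\begin{equation}\label{eq:boundary}
\kappa^2\ge B_n\frac{\s\log p}n\qquad\text{with}\qquad B_n/A_n\to\infty,
\end{equation}
then $\p\big(\max_{t\in\W}\T_n(t)>\mathcal G_\alpha(\zeta)\big)\to1$.
\end{theorem}

Both parts come from one comparison of $\mathcal S_n(t)$ with a signal term plus a noise term. Let $\Gamma=\E(x_ix_i^\top)$, $\rho^2=\s\log p/n$, $\mu(t)=\Delta_t^{*\top}\Gamma\Delta_t^*$ and
\[
\N(t)=\frac1t\sum_{i\le t}\xi_i(y_i-x_i^\top\beta^*_\ot)-\frac1{n-t}\sum_{i>t}\xi_i(y_i-x_i^\top\beta^*_\tn).
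\]

\begin{proposition}\label{prop:key}
Let Assumptions~\ref{as:model}, \ref{as:order} and~\ref{as:alt}{\bf a} hold, and choose $\lambda$ as in Theorem~\ref{thm:main}. There is a constant $C$ such that, under $H_0$ or $H_a$, with probability tending to one,
\begin{equation}\label{eq:key}
\big|\mathcal S_n(t)-\mu(t)-\N(t)\big|\le\tfrac12\mu(t)+C(1+\sigma_\xi)\rho^2\qquad\text{for all }t\in\W .
\end{equation}
\end{proposition}

Allowing the error $\mu(t)/2$ is what makes the proof short. It vanishes under $H_0$, and under $H_a$ half of the signal is enough.

\subsection{Limits of the power statement}

Part~(i) is the null assertion of ZLLW. Their power assertion, read literally, is part~(ii) without Assumption~\ref{as:alt}. In that form it is false, even for independent sub-Gaussian data.

\begin{proposition}\label{prop:examples}
Fix $\zeta\in(0,1/2)$ and choose $\lambda$ as in Theorem~\ref{thm:main}. The alternatives below satisfy \eqref{eq:boundary} for some $A_n\to\infty$, as well as Assumptions~\ref{as:model} and~\ref{as:order} and their counterparts in ZLLW.

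\noindent{\rm(a)} For any locations violating Assumption~\ref{as:alt}{\bf b}, there are alternatives with these locations and bounded $\kappa$ under which $\max_{t\in\W}\T_n(t)$ has the same limit law as under $H_0$.

\noindent{\rm(b)} There are alternatives with $K=2$, $\zeta<\eta_1^*<\eta_2^*<1-\zeta$ and $\kappa\to\infty$ under which the rejection probability has upper limit less than one.
\end{proposition}

Thus Assumption~\ref{as:alt}{\bf b} describes exactly the locations for which part~(ii) holds, and Assumption~\ref{as:alt}{\bf a} cannot be deleted.

\medskip\noindent{\bf Remark 1.} The bound on $\kappa$ is used only to control $\beta_i^*-\beta_\I^*$ on the two sides of the chosen split. If $K=1$ and $\eta_1^*\in[\zeta,1-\zeta]$, these differences vanish at $t=\eta_1$, so the same proof covers unbounded $\kappa$. The example for~(b) uses a rapidly growing $A_n$. We do not determine whether, in general, an upper bound on $A_n$ could replace the bound on $\kappa$.

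\section{Conclusion}\label{sec:conclusion}

The null limit and the power of QF-CUSUM both follow from inequality \eqref{eq:key}. Its proof uses the size of the bias correction and none of the cancellation that the correction was designed to produce. That cancellation matters for the limit law of $\mathcal S_n(t)$ under the alternative, a separate theorem of ZLLW for which \eqref{eq:key} is too coarse.

\appendix
\section*{\LARGE Appendix}

Throughout, $n$ is large. The positive constants $c$ and $C$ depend only on $\zeta$, $C_\lambda$ and the constants in the assumptions. For a vector or matrix, $\|\cdot\|_\infty$ is the largest absolute entry, so $|v^\top Mv|\le\|M\|_\infty\|v\|_1^2$. Put $\delta=\sqrt{\log p/n}$. Then
\begin{equation}\label{eq:scales}
\rho=\sqrt\s\,\delta,\qquad \s\delta\to0,\qquad \frac{\sigma_\xi}{\sqrt n}=A_n\rho^2,\qquad
\frac{(1+\sigma_\xi)\rho^2}{\sigma_\xi/\sqrt n}=\frac1{A_n}+\frac{\s\log p}{\sqrt n}\to0 .
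\end{equation}
By Assumption~\ref{as:model}{\bf a} and {\bf d}, the eigenvalues of $\Gamma$ lie in $[c_x,C]$. The union $S$ of the supports of the $\beta_i^*$ has $|S|\le(K+1)\s$. If $\pi_k$ is the fraction of $\I$ lying after $\eta_k$, then
\begin{equation}\label{eq:drift}
\beta_i^*-\beta_\I^*=\sum_{k=1}^K\big(\mathbf 1\{i>\eta_k\}-\pi_k\big)\theta_k .
\end{equation}
Call $\I$ \emph{long} if $|\I|\ge\zeta n/2$. Both $\ot$ and $\tn$ are long when $t\in\W$. Finally, let $h_\I=\widehat\beta_\I-\beta_\I^*$ and
\[
g_\I=\frac1{|\I|}\sum_{i\in\I}x_i(y_i-x_i^\top\widehat\beta_\I),\qquad
w_\I=\frac1{|\I|}\sum_{i\in\I}x_i(y_i-x_i^\top\beta^*_\I),\qquad
u_\I=\frac1{|\I|}\sum_{i\in\I}\xi_ix_i ,
\]
so that $g_\I=w_\I-\widehat\Sigma_\I h_\I$.

\section{Proofs Related to Theorem~\ref{thm:main}}\label{app:main}

\subsection{Null distribution under $H_0$}\label{app:null}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
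{\bf Step 1.} Under $H_0$ we have $\mu(t)=0$ and $y_i-x_i^\top\beta_\I^*=\epsilon_i$. Let $M_t=(\sigma_\epsilon\sigma_\xi\sqrt n)^{-1}\sum_{i\le t}\epsilon_i\xi_i$. By Proposition~\ref{prop:key} and \eqref{eq:scales}, uniformly in $t\in\W$,
\begin{equation}\label{eq:bridge}
\T_n(t)=\frac1{\sigma_\epsilon\sigma_\xi}\sqrt{\frac{t(n-t)}n}\,\N(t)+o_p(1)=\frac{M_t-(t/n)M_n}{\sqrt{(t/n)(1-t/n)}}+o_p(1).
\end{equation}

\noindent{\bf Step 2.} Let $v_t=(n\sigma_\epsilon^2)^{-1}\sum_{i\le t}\epsilon_i^2$. Given the data, $M_t$ has independent centered Gaussian increments with variances $v_t-v_{t-1}$. Hence $(M_t)_{t\le n}$ has the same law as $(B(v_t))_{t\le n}$, with $B$ independent of the data. Lemma~\ref{lem:dev} gives $\sup_{r\in[0,1]}|v_{\lfloor nr\rfloor}-r|=o_p(1)$. Since $B$ is uniformly continuous on $[0,2]$,
\[
\sup_{r\in[0,1]}\big|B(v_{\lfloor nr\rfloor})-B(r)\big|=o_p(1).
\]
So a copy of the leading term in \eqref{eq:bridge} converges to $\mathcal G$ in probability, uniformly on $[\zeta,1-\zeta]$. Both limits in part~(i) follow.
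\end{proof}

\subsection{Power analysis under $H_a$}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Lemma~\ref{lem:signal} provides a nonrandom $t\in\W$ with $\mu(t)\ge c\kappa^2\ge cB_n\rho^2$. By \eqref{eq:drift}, $\|\beta_i^*-\beta_\I^*\|_2\le KC_\kappa$, so $\E(y_i-x_i^\top\beta_\I^*)^2\le C$. The $\xi_i$ are centered and independent of each other and of the data, so $\E\N(t)^2\le C\sigma_\xi^2/n$. Proposition~\ref{prop:key} and \eqref{eq:scales} now give
\[
\frac{\sqrt n}{\sigma_\xi}\,\mathcal S_n(t)\ge\frac{\mu(t)}{2A_n\rho^2}-O_p(1)\ge\frac{cB_n}{2A_n}-O_p(1).
\]
As $t/n$ stays away from $0$ and $1$, it follows that $\T_n(t)\to\infty$ in probability.
\end{proof}

\subsection{Comparison of the statistic with signal and noise}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Fix $t\in\W$ and write $L=\ot$, $R=\tn$ and $d=\|\Delta_t^*\|_2$. By definition,
\begin{equation}\label{eq:identity}
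\mathcal S_n(t)-\N(t)=\tfrac12\widehat\Delta_t^\top(\widehat\Sigma_L+\widehat\Sigma_R)\widehat\Delta_t+2\widehat\Delta_t^\top(g_L-g_R)-u_L^\top h_L+u_R^\top h_R .
\end{equation}
Work on the event $\mathcal E$ of Lemma~\ref{lem:dev}. Since $\widehat\Delta_t=\Delta_t^*+h_L-h_R$ and $\Delta_t^*$ is supported on $S$, Lemma~\ref{lem:lasso} gives
\[
\|\widehat\Delta_t-\Delta_t^*\|_2\le C\rho,\qquad \|\widehat\Delta_t\|_1\le C\sqrt\s\,(d+\rho).
\]
The first bound implies $|\widehat\Delta_t^\top\Gamma\widehat\Delta_t-\mu(t)|\le C\rho(d+\rho)$. For $\I\in\{L,R\}$, H\"older's inequality and the two lemmas give
\[
|\widehat\Delta_t^\top(\widehat\Sigma_\I-\Gamma)\widehat\Delta_t|\le C\s\delta(d+\rho)^2,\qquad
|\widehat\Delta_t^\top g_\I|\le C\rho(d+\rho),\qquad
|u_\I^\top h_\I|\le C\sigma_\xi\rho^2 .
\]
Therefore
\[
|\mathcal S_n(t)-\mu(t)-\N(t)|\le C\rho(d+\rho)+C\s\delta(d+\rho)^2+C\sigma_\xi\rho^2 .
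\]
Now $C\rho d\le c_xd^2/4+C^2\rho^2/c_x$, and $C\s\delta(d+\rho)^2\le c_x(d^2+\rho^2)/4$ because $\s\delta\to0$. Since $c_xd^2\le\mu(t)$, this proves \eqref{eq:key}.
\end{proof}

\subsection{Lasso consistency}

\begin{lemma}\label{lem:lasso}
For any data and every long $\I$, $\|g_\I\|_\infty\le C\delta$. Suppose further that Assumptions~\ref{as:model}, \ref{as:order} and~\ref{as:alt}{\bf a} hold and that $C_\lambda\ge4C_0(1+C_\kappa)$, with $C_0$ and $\mathcal E$ as in Lemma~\ref{lem:dev}. Then on $\mathcal E$, for every long $\I$,
\[
\|h_\I\|_2\le C\rho,\qquad \|h_\I\|_1\le C\sqrt\s\,\rho .
\]
\end{lemma}

\begin{proof}
Drop the subscript $\I$ and let $\ell=\lambda/\sqrt{|\I|}$, so that $C_\lambda\delta\le\ell\le C\delta$. Compare the Lasso objective at $\widehat\beta$ and at $\widehat\beta+\tau v$, use convexity of the norm, and let $\tau\downarrow0$. This gives
\begin{equation}\label{eq:kkt}
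2g^\top v\le\ell\big(\|\widehat\beta+v\|_1-\|\widehat\beta\|_1\big)\qquad\text{for all }v\in\mathbb R^p .
\end{equation}
The right side is at most $\ell\|v\|_1$, so $\|g\|_\infty\le\ell/2$.

On $\mathcal E$ we have $\|w\|_\infty\le\ell/4$. Take $v=-h$ in \eqref{eq:kkt}. Using $g=w-\widehat\Sigma h$ and $\|\beta^*\|_1-\|\widehat\beta\|_1\le2\|h_S\|_1-\|h\|_1$, we get
\[
2h^\top\widehat\Sigma h+\tfrac\ell2\|h\|_1\le2\ell\|h_S\|_1\le2\ell\sqrt{|S|}\,\|h\|_2 .
\]
In particular $\|h\|_1\le4\sqrt{|S|}\,\|h\|_2$. Hence, as $\s\delta\to0$,
\[
h^\top\widehat\Sigma h\ge h^\top\Gamma h-C_0\delta\|h\|_1^2\ge(c_x-16C_0|S|\delta)\|h\|_2^2\ge\tfrac{c_x}2\|h\|_2^2 .
\]
The last two displays yield $\|h\|_2\le2\ell\sqrt{|S|}/c_x\le C\rho$, and the bound on $\|h\|_1$ follows.
\end{proof}

\subsection{Deviation bounds under $\beta$-mixing}

The strong mixing coefficient of a sequence at lag $l$ is the supremum of $|\p(E\cap E')-\p(E)\p(E')|$ over all $j$, all events $E$ determined by times $\le j$, and all events $E'$ determined by times $\ge j+l$. It is at most the $\beta$-mixing coefficient. We use the following scalar inequality.

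\begin{theorem}[\citealp{MPR2011}]\label{thm:mpr}
Let $U_1,\dots,U_n$, $n\ge4$, be centered real random variables with strong mixing coefficients at most $\exp(-c_\beta l^{\gamma_1})$ and with $\p(|U_i|>u)\le\exp(1-u^\nu)$ for all $u>0$. Suppose $1/\gamma:=1/\gamma_1+1/\nu>1$. There is $c_0>0$, depending only on $c_\beta$, $\gamma_1$ and $\nu$, such that
\[
\p\Big(\max_{t\le n}\Big|\sum_{i\le t}U_i\Big|\ge u\Big)\le n\exp(-c_0u^\gamma)+2\exp(-c_0u^2/n)\qquad\text{for all }u>1 .
\]
\end{theorem}

This is their Theorem~1 with Remarks~1 and~3, after bounding each of its last two terms by $\exp(-c_0u^2/n)$.

\begin{lemma}\label{lem:dev}
Let Assumptions~\ref{as:model} and~\ref{as:order} hold. There are a constant $C_0$, not depending on $C_\lambda$ or $\kappa$, and an event $\mathcal E$ with $\p(\mathcal E)\to1$, on which $\max_{t\le n}|\sum_{i\le t}(\epsilon_i^2-\sigma_\epsilon^2)|\le C_0n\delta$ and, for every long $\I$,
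\[
\|\widehat\Sigma_\I-\Gamma\|_\infty\le C_0\delta,\qquad
\|u_\I\|_\infty\le C_0\sigma_\xi\delta,\qquad
\|w_\I\|_\infty\le C_0(1+\kappa)\delta .
\]
\end{lemma}

\begin{proof}
{\bf Step 1.} Consider the vectors
\[
z_i=\big(x_i^\top,\ \epsilon_i,\ \xi_i/\sigma_\xi,\ x_i^\top\theta_1/\kappa_1,\ \dots,\ x_i^\top\theta_K/\kappa_K\big)^\top\in\mathbb R^{p+K+2}.
\]
Their coordinates have bounded $\psi_{\gamma_2}$-norms. Conditioning on the i.i.d.\ sequence $\{\xi_i\}$ shows that the strong mixing coefficients of $\{z_i\}$ are at most those of $\{(x_i,\epsilon_i)\}$.

Let $U_i$ be a fixed entry of $z_iz_i^\top-\E z_iz_i^\top$ and put $\nu=\gamma_2/2\le1$. By Cauchy--Schwarz, $\|U_i\|_{\psi_\nu}\le C_1$ for a constant $C_1$. Markov's inequality with moment $u^\nu$ gives $\p(|U_i|>eC_1u)\le\exp(1-u^\nu)$ for $u\ge1$, and this is trivial for $u<1$.

Apply Theorem~\ref{thm:mpr} to $U_i/(eC_1)$ with $u=C_2\sqrt{n\log p}$ and $C_2\ge1$. Assumption~\ref{as:order} gives $(n\log p)^{\gamma/2}\ge\log p$, so the probability there is at most $(n+2)p^{-c_0C_2^\gamma}$. There are $(p+K+2)^2$ entries and $n\le p^{1/a}$, so the union bound tends to zero when $C_2$ is large. Subtracting two partial sums, we obtain an event $\mathcal E$ with $\p(\mathcal E)\to1$ on which
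\begin{equation}\label{eq:event}
\Big\|\sum_{i\in\mathcal J}\big(z_iz_i^\top-\E z_iz_i^\top\big)\Big\|_\infty\le2eC_1C_2\,n\delta\qquad\text{for all intervals }\mathcal J\subseteq(0,n].
\end{equation}

\noindent{\bf Step 2.} The first three claims concern blocks of the matrix in \eqref{eq:event}. For the last, the weights in \eqref{eq:drift} sum to zero over $\I$, so
\[
|\I|\,w_\I=\sum_{i\in\I}x_i\epsilon_i+\sum_{k=1}^K\kappa_k\sum_{i\in\I}\big(\mathbf 1\{i>\eta_k\}-\pi_k\big)(x_ix_i^\top-\Gamma)\frac{\theta_k}{\kappa_k} .
\]
We have $\E x_i\epsilon_i=0$, and each inner sum is a sum over $\I\cap(\eta_k,n]$ minus $\pi_k$ times a sum over $\I$. Thus \eqref{eq:event} bounds every term.
\end{proof}

\subsection{The signal on the trimmed window}

\begin{lemma}\label{lem:signal}
Under $H_a$ and Assumptions~\ref{as:model}{\bf e} and~\ref{as:alt}{\bf b}, $D:=\max_{t\in\W}\|\Delta_t^*\|_2\ge c\kappa$.
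\end{lemma}

\begin{proof}
Set $\eta_0^*=0$ and $\eta_{K+1}^*=1$, so $\eta_0=0$ and $\eta_{K+1}=n$. The function $F(t)=\sum_{i\le t}(\beta_i^*-\beta^*_{(0,n]})$ vanishes at $0$ and $n$, and equals $t(n-t)\Delta_t^*/n$ in between. So $\|F\|_2\le nD$ on $\W$. On the $k$th segment $\{\eta_k,\dots,\eta_{k+1}\}$ it is affine, with slope $m_k$ say, and $\theta_k=m_k-m_{k-1}$. It suffices to show that $\|m_k\|_2\le CD$ for $0\le k\le K$.

If $(\eta_k^*,\eta_{k+1}^*)$ meets $(\zeta,1-\zeta)$, the $k$th segment contains two points of $\W$ at least $cn$ apart. Then $\|m_k\|_2\le CD$, and so $\|F\|_2\le CnD$ on the whole segment.

If $\eta_{k+1}^*\le\zeta$, Assumption~\ref{as:alt}{\bf b} forces $k=0$ and $\eta_2^*>\zeta$. The previous case then applies to segment~$1$, and $\|m_0\|_2=\|F(\eta_1)\|_2/\eta_1\le CD$. The remaining case $\eta_k^*\ge1-\zeta$ is symmetric.
\end{proof}

\section{Counterexamples to the Unrestricted Power Statement}\label{app:examples}

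\begin{proof}[Proof of Proposition~\ref{prop:examples}]
Take $p=\s=\lceil n^{1/8}\rceil$. Let the entries $x_{ij}$ be uniform on $\{-1,1\}$ and the $\epsilon_i$ standard normal, all independent. With $\gamma_1=\gamma_2=2$, Assumptions~\ref{as:model} and~\ref{as:order} hold, as do their counterparts in ZLLW. Let $B_n=\kappa^2/\rho^2$ and $\beta_i^*=(b_i,1,\dots,1)^\top$, and write $b_\I$ for the average of the $b_i$ over $\I$. Then $\N=\N_0+\N_1$, where $\N_0$ is the null version of $\N$ and
\[
\N_1(t)=\frac1t\sum_{i\le t}\xi_ix_{i1}(b_i-b_\ot)-\frac1{n-t}\sum_{i>t}\xi_ix_{i1}(b_i-b_\tn).
\]
The variables $\xi_ix_{i1}/(\sigma_\xi\sqrt n)$ have the joint law of the increments $B(i/n)-B((i-1)/n)$.

\medskip\noindent{\bf Step 1: part (a).} Suppose $\eta_2^*\le\zeta$; the construction at the other end is its mirror image. Take $A_n=\log n$ and
\[
b_i=\frac n{\eta_1\log n}\ \text{ on }(0,\eta_1],\qquad
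b_i=\frac{-n}{(\eta_2-\eta_1)\log n}\ \text{ on }(\eta_1,\eta_2],\qquad
b_i=\frac kn\ \text{ on }(\eta_k,\eta_{k+1}],\ k\ge2 .
\]
All $K$ jumps are nonzero and $\kappa\asymp1/\log n$, so \eqref{eq:boundary} holds. Since $\sum_{i\le\eta_2}b_i=0$, we have $\mu(t)\le K^2/n^2\le\rho^2$ on $\W$. The weights $b_i-b_\I$ are $O(1/\log n)$ and are constant on at most $K+1$ intervals, so $\max_{\W}|\N_1|=o_p(\sigma_\xi/\sqrt n)$. By Proposition~\ref{prop:key}, $\T_n(t)$ again equals the right side of \eqref{eq:bridge}, and Step~2 of Section~\ref{app:null} gives the null limit.

\medskip\noindent{\bf Step 2: the limit process in part (b).} Take $\kappa=\log n$, $b_i=\kappa\mathbf 1\{\eta_1<i\le\eta_2\}$ and $A_n=\kappa^{3/2}/\rho^2$. Then $\sigma_\xi/\sqrt n=\kappa^{3/2}$ and $B_n/A_n=\sqrt\kappa\to\infty$.

Work on $\mathcal E$ with $\I$ long. As $\Gamma=I_p$ and $p\delta\to0$, the eigenvalues of $\widehat\Sigma_\I$ lie in $[1/2,2]$. As $\sqrt p\,\delta=\rho$, Lemma~\ref{lem:dev} and the first claim of Lemma~\ref{lem:lasso} give $\|g_\I\|_2\le C\rho$, $\|w_\I\|_2\le C\kappa\rho$ and $\|u_\I\|_2\le C\sigma_\xi\rho$. From $\widehat\Sigma_\I h_\I=w_\I-g_\I$ we get $\|h_\I\|_2\le C\kappa\rho$, and hence $\|\widehat\Delta_t\|_2\le C\kappa$. So \eqref{eq:identity} yields
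\[
\max_{t\in\W}|\mathcal S_n(t)-\N(t)|\le C\kappa^2+C\sigma_\xi\kappa\rho^2=o(\kappa\sigma_\xi/\sqrt n).
\]
Also $\max_\W|\N_0|=O_p(\sigma_\xi/\sqrt n)$ by Section~\ref{app:null}. Only $\N_1$ survives at the scale $\kappa\sigma_\xi/\sqrt n$, and by continuity of $B$,
\[
\frac{\T_n(\lfloor nr\rfloor)}{\kappa}\Rightarrow\sqrt{r(1-r)}\,Z(r),\qquad
Z(r)=\frac1r\int_0^r(f-f_r^-)\,dB-\frac1{1-r}\int_r^1(f-f_r^+)\,dB .
\]
Here $f$ is the indicator of $(\eta_1^*,\eta_2^*]$, and $f_r^-$ and $f_r^+$ are its averages over $[0,r]$ and $[r,1]$.

\medskip\noindent{\bf Step 3: loss of power in part (b).} The integrands are bounded step functions with at most three pieces, so $Z$ is a continuous function of the path $B$ in the supremum norm. At the path $u\mapsto\min(u,\zeta,1-u)$, for every $r\in[\zeta,1-\zeta]$,
\[
Z(r)=-\zeta\Big(\frac{f_r^-}r+\frac{f_r^+}{1-r}\Big)\le-\zeta\big(rf_r^-+(1-r)f_r^+\big)=-\zeta(\eta_2^*-\eta_1^*) .
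\]
Wiener measure gives positive mass to every uniform neighborhood of this path, so $q=\p(\sup_{r\in[\zeta,1-\zeta]}Z(r)<0)>0$. Since $\mathcal G_\alpha(\zeta)/\kappa\to0$, the portmanteau theorem shows that the rejection probability has upper limit at most $1-q$.
\end{proof}

\end{document}
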